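\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\W}{\mathcal{W}^{2s,\infty}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title{A duality proof for an $L^\infty$-variational problem\\ involving the Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carano and Moser proved that $\|(-\Delta)^su\|_{L^\infty(\R^n)}$ has exactly one minimiser among the functions with given values outside a bounded open set $\Om$, and that this minimiser solves
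$$(-\Delta)^su_\infty=e_\infty\sgn f_\infty\qquad\mbox{in }\Om,$$
where $e_\infty$ is the minimum and $f_\infty$ is the analytic density of an $s$-harmonic measure. We give a short proof of their full theorem, without $L^p$-approximation. The measure comes from one application of the Hahn--Banach theorem. It is the same for all minimisers, so the equation and the uniqueness are obtained together.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $s\in(0,1)$, let $n>2s$, and let $\Om\subset\R^n$ be a non-empty bounded open set. This note concerns the functional
$$
E_\infty(u):=\|(-\Delta)^su\|_{L^\infty(\R^n)}
$$
on the space
$$
\W(\R^n):=\bigcap_{1<p<\infty}\big\{u\in W^{s,p}(\R^n):(-\Delta)^su\in L^\infty(\R^n)\big\}.
$$
Write $\W_0(\Om)$ for the subspace of functions that vanish in $\R^n\setminus\Om$. Given an exterior datum $u_0$, the competitors are the elements of $\W_{u_0}(\Om):=u_0+\W_0(\Om)$, and the quantity of interest is
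$$
e_\infty:=\inf_{\W_{u_0}(\Om)}E_\infty .
$$

Supremal problems of first order go back to Aronsson \cite{A}. For functionals of the classical Laplacian, Katzourakis and Moser \cite{KM} established uniqueness of the minimiser together with an equation involving the sign of a harmonic function; a vectorial version is in \cite{CKM}. The fractional problem above was introduced and solved by Carano and Moser \cite{CM}, and their method has since been applied to eigenvalue problems by Carano and Carbotti \cite{CC}. All the results of \cite{KM,CKM,CM} just mentioned rest on approximation by $L^p$-problems.

Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{CM}.

\begin{Theorem}\label{main}
Let $u_0\in C_c^{2s+\gamma}(\R^n)$ for some $\gamma>0$, with $u_0\not\equiv0$ in $\R^n\setminus\Om$. Then $e_\infty>0$, and $E_\infty$ has exactly one minimiser $u_\infty$ in $\W_{u_0}(\Om)$. The function $(-\Delta)^su_\infty$ belongs to $C^\gamma_{\rm loc}(\R^n\setminus\overline\Om)$ and tends to $0$ at infinity.

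Furthermore, there is a compactly supported Radon measure $\mu\ne0$, $s$-harmonic in $\Om$ and with $|\mu|(\R^n)\le1$, such that
\begin{equation}\label{pde mu}
(-\Delta)^su_\infty=e_\infty\frac{d\mu}{d|\mu|}\qquad|\mu|\mbox{-a.e. in }\supp|\mu|\setminus\partial\Om .
\end{equation}
One has $\mu\mres\Om=f_\infty\mathscr L^n\mres\Om$, where $f_\infty\in L^1(\Om)$ is real analytic and non-zero almost everywhere, and
\begin{equation}\label{pde f}
(-\Delta)^su_\infty=e_\infty\sgn f_\infty\qquad\mbox{a.e. in }\Om .
\end{equation}
With this $\mu$, each of \eqref{pde mu} and \eqref{pde f} is necessary and sufficient for an element of $\W_{u_0}(\Om)$ to be a minimiser.
\end{Theorem}

Here a finite signed Radon measure $\mu$ on $\R^n$ is called $s$-harmonic in $\Om$ if $\int(-\Delta)^s\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty(\Om)$. The set $\Om$ may be disconnected, and its boundary is arbitrary.

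The proof in \cite{CM} uses weighted $L^p$-problems, $\Gamma$-convergence and global Calder\'on--Zygmund estimates. Interior estimates for very weak solutions produce $f_\infty$ in the limit $p\to\infty$. Its non-triviality is derived from the approximation theorem of Dipierro, Savin and Valdinoci \cite{DSV} and a Kelvin transform. Uniqueness requires a second, penalised approximation.

We use none of these tools. The number $e_\infty$ is the distance in $L^\infty(\R^n)$ from $(-\Delta)^su_0$ to a linear subspace, so the Hahn--Banach theorem provides a functional $\Lambda$ on $L^\infty(\R^n)$ that realises it. We let $\mu$ be the restriction of $\Lambda$ to $C_0(\R^n)$. This measure is non-zero because $\int(-\Delta)^su_0\,d\mu=e_\infty$. A priori $\Lambda$ is only finitely additive, but testing it with truncated Riesz potentials shows that it has an analytic density in $\Om$. The equation then expresses the fact that $\Lambda$ attains its norm at $(-\Delta)^su/e_\infty$ for \emph{every} minimiser $u$. Uniqueness follows at once.

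The individual ideas are classical. Duality is the standard tool of best approximation. For minimum norm problems in $L^\infty$ involving differential operators see Fisher and Jerome \cite{FJ}, and for duality in first order supremal problems see Bungert and Korolev \cite{BK}. Lemma \ref{weyl} adapts the usual parametrix proof of Weyl's lemma; for very weak $s$-harmonic functions, analyticity is proved in \cite{CCLP}. Lemma \ref{ucp} is a form of the uniqueness theorem of M.~Riesz \cite{R}. Its duality with approximation results such as \cite{DSV} appears in Ghosh, Salo and Uhlmann \cite{GSU}, and our proof of it is close to that of Berger and Schilling \cite{BS}, who also differentiate the kernel and approximate by polynomials. All three lemmas of Section \ref{sec:prel} are proved in full. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Section \ref{sec:gen} contains an extension.

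\section{Notation}\label{sec:not}

We abbreviate $L:=(-\Delta)^s$ and $\|\cdot\|_\infty:=\|\cdot\|_{L^\infty(\R^n)}$. The Banach space $C_0^k(\R^n)$ consists of the $C^k$-functions whose derivatives up to order $k$ vanish at infinity, and $C_0:=C_0^0$. As in \cite[Section 2]{CM}, H\"older exponents are understood to be non-integer.

For $\varphi\in C_0^2(\R^n)$,
\begin{equation}\label{def L}
L\varphi(x)=\frac{c_{n,s}}2\int_{\R^n}\frac{2\varphi(x)-\varphi(x+z)-\varphi(x-z)}{|z|^{n+2s}}\,dz ,
\end{equation}
where $c_{n,s}>0$ is chosen so that $L$ has symbol $|\xi|^{2s}$. For $u\in L^1(\R^n)+L^\infty(\R^n)$, the distribution $Lu$ is given by $\langle Lu,\varphi\rangle=\int uL\varphi$. This is consistent with \eqref{def L} and with the weak definition on $H^s(\R^n)=W^{s,2}(\R^n)$. In particular, $\int vLv=\frac12c_{n,s}[v]^2_{H^s(\R^n)}$ if $v\in H^s(\R^n)$ and $Lv\in L^2(\R^n)$.

We need four standard facts.
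\begin{itemize}
\item[(a)] $L$ is bounded from $C_0^2(\R^n)$ to $C_0(\R^n)$. Indeed, the numerator in \eqref{def L} is at most $C\|\varphi\|_{C^2}\min\{1,|z|^2\}$ in modulus, and dominated convergence applies.
\item[(b)] If $v\in L^1(\R^n)$ vanishes outside a compact set $K$, then
$$
Lv(x)=-c_{n,s}\int_K\frac{v(y)}{|x-y|^{n+2s}}\,dy\qquad\mbox{for }x\notin K.
$$
So $Lv$ is smooth outside $K$ and is $O(|x|^{-n-2s})$ at infinity.
\item[(c)] For a suitable constant $k_{n,s}>0$, the Riesz kernel $\Phi(z):=k_{n,s}|z|^{2s-n}$ satisfies $\varphi=\Phi*L\varphi$ for all $\varphi\in C_c^\infty(\R^n)$ (see \cite[Ch.~V, \S1]{St}). By Fubini's theorem, $L(\Phi*h)=h$ for all compactly supported $h\in L^\infty(\R^n)$.
\item[(d)] If $u_0\in C_c^{2s+\gamma}(\R^n)$, then $Lu_0\in C^\gamma(\R^n)$ (see \cite[Props.~2.5--2.7]{Si}). By (b), also $Lu_0\in C_0(\R^n)$.
\end{itemize}

Competitors are continuous by Lemma \ref{holder} below, and we impose the exterior condition pointwise. The proof is the same if this condition and the hypothesis $u_0\not\equiv0$ are both read almost everywhere.

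\section{Properties of the Fractional Laplacian}\label{sec:prel}

Fix $\alpha$ with $s<\alpha<\min\{1,2s\}$. We begin with a well-known estimate (compare \cite[Prop.~2.9]{Si}).

\begin{Lemma}[H\"older estimate]\label{holder}
Suppose that $u\in L^1(\R^n)$ vanishes outside $B_R$ and that $Lu\in L^\infty(\R^n)$. Then $u\in\W(\R^n)$ and
$$
\|u\|_{C^\alpha(\R^n)}\le C(n,s,\alpha,R)\,\|Lu\|_\infty .
$$
\end{Lemma}

\begin{proof}
Put $M:=\|Lu\|_\infty$. Since $L$ commutes with mollification, it suffices to prove the estimate for $u\in C_c^\infty(B_{R+1})$. Changing sign if necessary, choose $x_0\in B_{R+1}$ with $u(x_0)=\|u\|_\infty$. The integrand in \eqref{def L} is non-negative at $x_0$, so
$$
M\ge Lu(x_0)\ge c_{n,s}\|u\|_\infty\int_{|z|>2R+2}|z|^{-n-2s}\,dz .
$$
Thus $\|u\|_\infty\le CM$, and (b) gives $\|Lu\|_{L^1(\R^n)}\le CM$. For $0<|z|\le|z'|$ we have
$$
|\Phi(z)-\Phi(z')|\le C|z|^{2s-n}\min\Big\{1,\frac{|z-z'|}{|z|}\Big\}\le C|z-z'|^\alpha|z|^{2s-\alpha-n},
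$$
and $|z|^{2s-\alpha-n}\in L^1(\R^n)+L^\infty(\R^n)$. Hence $u=\Phi*Lu$ satisfies $|u(x)-u(x')|\le CM|x-x'|^\alpha$. Finally, as $\alpha>s$, a compactly supported $C^\alpha$-function lies in every $W^{s,p}(\R^n)$.
\end{proof}

The next lemma is the key step. It applies to arbitrary functionals on $L^\infty$, which need not be countably additive.

\begin{Lemma}[Analytic density]\label{weyl}
Let $\Lambda\in L^\infty(\R^n)^*$ satisfy $\Lambda(Lv)=0$ for all $v\in\W_0(\Om)$. Then there is a real analytic function $f$ on $\Om$ such that
$$
\Lambda(h)=\int_\Om fh\qquad\mbox{for all }h\in L^\infty(\R^n)\mbox{ with compact support in }\Om .
$$
\end{Lemma}

\begin{proof}
Fix an open set $\Om'\Subset\Om$ and $\chi\in C_c^\infty(\Om)$ with $\chi=1$ near $\overline{\Om'}$. For $y\in\Om'$ set
$$
K_y:=(1-\chi)\,\Phi(\cdot-y)\in C_0^2(\R^n),\qquad f(y):=\Lambda(LK_y).
$$
Let $d>0$ be the distance from $\Om'$ to $\supp(1-\chi)$. The kernel $\Phi$ is analytic away from $0$ and homogeneous of negative degree, so there is $A>0$ with $|D^\beta\Phi(z)|\le A^{|\beta|+1}\beta!$ for all $|z|\ge d$ and all multi-indices $\beta$. With a larger $A$, this gives $\|D_y^\beta K_y\|_{C^2}\le A^{|\beta|+1}\beta!$ for $y\in\Om'$. By Taylor's formula, $y\mapsto K_y$ is a real analytic map from $\Om'$ to $C_0^2(\R^n)$. By (a), $\Lambda\circ L$ is a bounded functional on that space, so $f$ is real analytic in $\Om'$.

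Now let $h\in L^\infty(\R^n)$ vanish outside $\Om'$, and consider
$$
v:=\chi\,(\Phi*h)=\Phi*h-\int_{\Om'}h(y)K_y\,dy ,
$$
where the integral converges in $C_0^2(\R^n)$. The function $v$ is continuous and has compact support in $\Om$. By (a) and (c),
$$
Lv=h-\int_{\Om'}h(y)\,LK_y\,dy\in L^\infty(\R^n).
$$
Hence $v\in\W_0(\Om)$ by Lemma \ref{holder}, and $0=\Lambda(Lv)=\Lambda(h)-\int_{\Om'}fh$. This identity determines $f$ on $\Om'$, so the functions obtained from different sets $\Om'$ agree on overlaps.
\end{proof}

\begin{Lemma}[Unique continuation]\label{ucp}
Let $\mu$ be a finite signed Radon measure on $\R^n$ that is $s$-harmonic in an open ball $B$. If $|\mu|(B)=0$, then $\mu=0$.
\end{Lemma}

\begin{proof}
For $\lambda\ge n+2s$, the function $P_\lambda(x):=\int|x-y|^{-\lambda}\,d\mu(y)$ is smooth in $B$ and satisfies $\Delta P_\lambda=\lambda(\lambda+2-n)P_{\lambda+2}$ there. By (b) and Fubini's theorem,
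$$
0=\int L\varphi\,d\mu=-c_{n,s}\int_B\varphi\,P_{n+2s}\qquad\forall\varphi\in C_c^\infty(B).
$$
So $P_{n+2s}=0$ in $B$, and by induction $P_{n+2s+2k}=0$ in $B$ for every integer $k\ge0$.

Fix $x\in B$. For $y\notin B$, the variable $t=|x-y|^{-2}$ stays in a bounded interval $[0,T]$. On this interval $t^{-n/2-s}e^{-1/t}$ is continuous, hence a uniform limit of polynomials. Multiplying by $t^{n/2+s}$, we see that $e^{-|x-y|^2}$ is a limit, uniformly in $y\notin B$, of linear combinations of the kernels $|x-y|^{-n-2s-2k}$. Therefore $e^{-|\cdot|^2}*\mu$ vanishes in $B$. It extends to an entire function, so it vanishes in $\R^n$. Taking Fourier transforms gives $\mu=0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Choose $R$ with $\overline\Om\cup\supp u_0\subset B_R$. Every competitor vanishes outside $B_R$, so Lemma \ref{holder} applies to all of them with the same constant. By (d) and the same lemma, $u_0$ is a competitor, so $e_\infty<\infty$.

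\subsection{Strict positivity of the minimum}\label{sub:pos}

Every $u\in\W_{u_0}(\Om)$ satisfies
$$
0<\sup_{\R^n\setminus\Om}|u_0|\le\|u\|_{C^\alpha(\R^n)}\le CE_\infty(u).
$$
Hence $e_\infty>0$.

\subsection{Existence}\label{sub:ex}

A minimising sequence $(u_k)$ is bounded in $C^\alpha(\R^n)$ and supported in $\overline B_R$. A subsequence therefore converges uniformly to a function $u_\infty$, which equals $u_0$ in $\R^n\setminus\Om$. Along it, $Lu_k\to Lu_\infty$ in the sense of distributions, so $\|Lu_\infty\|_\infty\le e_\infty$. By Lemma \ref{holder}, $u_\infty\in\W_{u_0}(\Om)$, and thus $u_\infty$ is a minimiser.

For any competitor $u$, fact (b) applied to $u-u_0$ shows that $Lu-Lu_0$ is smooth outside $\overline\Om$ and decays at infinity. Together with (d), this gives
\begin{equation}\label{ext}
Lu\in C^\gamma_{\rm loc}(\R^n\setminus\overline\Om),\qquad Lu(x)\to0\quad\mbox{as }|x|\to\infty .
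\end{equation}

\subsection{PDE derivation}\label{sub:pde}

\textit{Step 1: the measure.} By definition, $e_\infty$ is the distance in $L^\infty(\R^n)$ from $Lu_0$ to the subspace $V:=\{Lv:v\in\W_0(\Om)\}$. Since $e_\infty>0$, the Hahn--Banach theorem yields $\Lambda\in L^\infty(\R^n)^*$ with
\begin{equation}\label{HB}
\|\Lambda\|=1,\qquad\Lambda=0\ \mbox{ on }V,\qquad\Lambda(Lu_0)=e_\infty .
\end{equation}
Let $\mu$ be the Radon measure that represents $\Lambda$ on $C_0(\R^n)$, so that $|\mu|(\R^n)\le1$. It is $s$-harmonic in $\Om$, because $L\varphi\in V\cap C_0(\R^n)$ for $\varphi\in C_c^\infty(\Om)$. It is non-zero, because $Lu_0\in C_0(\R^n)$ and $\int Lu_0\,d\mu=e_\infty$.

Let $f_\infty$ be the analytic function given by Lemma \ref{weyl}. Testing with $C_c(\Om)$ shows that $\mu\mres\Om=f_\infty\mathscr L^n\mres\Om$; in particular, $f_\infty\in L^1(\Om)$. By Lemma \ref{ucp}, $f_\infty$ cannot vanish identically on any ball in $\Om$. By analyticity on each component of $\Om$, it follows that
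\begin{equation}\label{nonzero}
f_\infty\ne0\qquad\mbox{a.e. in }\Om .
\end{equation}

\medskip\noindent
\textit{Step 2: the equation.} Let $u$ be \emph{any} minimiser, and write
$$
g:=Lu,\qquad U:=\R^n\setminus\partial\Om,\qquad\sigma:=\frac{d\mu}{d|\mu|}.
$$
By \eqref{HB}, $\Lambda(g)=e_\infty=\|g\|_\infty$. The measure $\mu$ is absolutely continuous in $\Om$, and $g$ is continuous outside $\overline\Om$. So $g$ is defined $|\mu|$-a.e.\ in $U$, with $|g|\le e_\infty$.

Take $\psi\in C_c(U)$ with $|\psi|\le1$. The function $|\psi|g$ is the sum of a bounded function with compact support in $\Om$ and an element of $C_c(\R^n\setminus\overline\Om)$. By Lemma \ref{weyl} and the definition of $\mu$, we therefore have $\Lambda(|\psi|g)=\int|\psi|g\,d\mu$. Since $(1-|\psi|)g+e_\infty\psi$ is bounded in modulus by $e_\infty$,
$$
e_\infty\ge\Lambda\big((1-|\psi|)g+e_\infty\psi\big)=e_\infty+\int_U\big(e_\infty\psi-|\psi|g\big)\,d\mu .
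$$
Such functions $\psi$ approximate $\sigma$ in $L^1(U,|\mu|)$. In the limit we obtain
$$
\int_U(e_\infty-\sigma g)\,d|\mu|\le0 .
$$
The integrand is non-negative, so $g=e_\infty\sigma$ holds $|\mu|$-a.e.\ in $U$. This is \eqref{pde mu} for $u$. (Outside $\overline\Om$, it holds at every point of $\supp|\mu|$ for the continuous representative $g/e_\infty$ of $\sigma$.)

By \eqref{ext}, $|g|<e_\infty$ outside a large ball, so $\mu$ has compact support. In $\Om$ we have $\sigma=\sgn f_\infty$, and by \eqref{nonzero} the measures $|\mu|$ and $\mathscr L^n$ have the same null sets there. Hence \eqref{pde mu} implies \eqref{pde f}.

\subsection{Uniqueness}\label{sub:uni}

We have shown that every minimiser satisfies \eqref{pde mu}, with one and the same $\mu$, and that \eqref{pde mu} implies \eqref{pde f}. Conversely, let $u\in\W_{u_0}(\Om)$ satisfy \eqref{pde f}, and put $v:=u-u_\infty\in H^s(\R^n)$. Then $v=0$ outside $\Om$ and $Lv=0$ a.e.\ in $\Om$. Moreover, $Lv$ is bounded and decays as in (b), so $Lv\in L^2(\R^n)$. Thus
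$$
\tfrac12c_{n,s}[v]^2_{H^s(\R^n)}=\int_{\R^n}v\,Lv=0 ,
$$
and $u=u_\infty$. This proves both the uniqueness of the minimiser and the sufficiency of either equation. The proof of Theorem \ref{main} is complete. \qed

\section{More general supremands}\label{sec:gen}

The argument extends to $E_\infty(u):=\|F(\cdot,Lu)\|_\infty$, where $F:\R^n\times\R\to\R$ is continuous, $F(x,0)=0$, and, for some $\kappa>0$,
\begin{equation}\label{F}
\kappa(\xi-\eta)\le F(x,\xi)-F(x,\eta)\le\kappa^{-1}(\xi-\eta)\qquad\forall x\in\R^n,\ \forall\xi>\eta .
\end{equation}
These hypotheses differ from those of \cite[Theorem 5.1]{CM}. We require continuity in $x$, but neither differentiability of $F(x,\cdot)$ nor convexity of $|F(x,\cdot)|$.

\begin{Theorem}
Theorem \ref{main} holds for this functional, with $F(\cdot,Lu_\infty)$ on the left-hand sides of \eqref{pde mu} and \eqref{pde f}.
\end{Theorem}

\begin{proof}
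For $t>0$, define $a_t(x)<0<b_t(x)$ by $F(x,a_t(x))=-t$ and $F(x,b_t(x))=t$. By \eqref{F}, these functions are bounded and continuous in $x$, and $\kappa^{-1}$-Lipschitz in $t$. The inequality $E_\infty(u)\le t$ is equivalent to $a_t\le Lu\le b_t$ a.e., a condition preserved under distributional limits. As $\kappa\|Lu\|_\infty\le E_\infty(u)\le\kappa^{-1}\|Lu\|_\infty$, Sections \ref{sub:pos} and \ref{sub:ex} carry over.

Write $a:=a_{e_\infty}$ and $b:=b_{e_\infty}$. The set $\{h\in L^\infty(\R^n):\|F(\cdot,h)\|_\infty<e_\infty\}$ is open and convex, contains $0$, and does not meet $Lu_0+V$. Its closure contains every $h$ with $a\le h\le b$. Separating it from $Lu_0+V$ gives a functional $\Lambda$ of norm one that vanishes on $V$ and satisfies
$$
\Lambda(Lu_0)>0,\qquad\Lambda(h)\le\Lambda(Lu_0)\quad\mbox{whenever }a\le h\le b .
$$
Step 1 of Section \ref{sub:pde} now applies as before. In Step 2 we test with $h=(1-|\psi|)g+\psi^+b+\psi^-a$, where $\psi^\pm=\max\{\pm\psi,0\}$. Letting $\psi\to\sigma$ yields
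$$
\int_U(b-g)\,d\mu^++\int_U(g-a)\,d\mu^-\le0 .
$$
Both integrands are non-negative, so $F(\cdot,g)=e_\infty\sigma$ holds $|\mu|$-a.e.\ in $U$. The remaining steps are unchanged, since $|F(\cdot,g)|\le\kappa^{-1}|g|$ and $F(x,\cdot)$ is injective.
\end{proof}

\end{document}
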